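\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[A direct proof of Lipschitz homotopy convergence]{A direct proof of the Lipschitz nerve theorem and of Lipschitz homotopy convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ca}{\mathcal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mitsuishi and Yamaguchi that a metric space with a good covering is locally Lipschitz homotopy equivalent to the nerve. The homotopy inverse is written down as a composition of the given contractions, and no compactness assumption is needed. As an application, we derive the Lipschitz homotopy stability of noncollapsing Alexandrov spaces directly from strictly concave functions and their gradient flows.
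\end{abstract}
\maketitle

\section{Introduction}

Fix $n\in\mathbb N$ and $D,v_0>0$. Up to isometry, the compact $n$-dimensional Alexandrov spaces whose curvature is at least $-1$, whose diameter is at most $D$ and whose volume is at least $v_0$ form a moduli space $\ca A(n,D,v_0)$. Two sufficiently close members of it are homeomorphic by Perelman's stability theorem (see \cite{Kap:stab}). Mitsuishi and Yamaguchi \cite{MY} showed that they are also Lipschitz homotopy equivalent, by establishing a nerve theorem in the Lipschitz category. The purpose of the present paper is to give short proofs of their two main theorems.

A {\it contraction} of a space is a homotopy from its identity to a constant map. In \cite{MY}, a locally finite covering by relatively compact open sets is called {\it good} when each non-empty finite intersection of its members has a Lipschitz contraction that keeps the final point fixed. We shall need less than this.

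Below, $\tau(\e)$ stands for a positive continuous function tending to $0$ with $\e$. The theorems to be proved are the following.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{MY}}]\label{thm:nerve}
Let $\ca U$ be a locally finite open covering of a metric space $M$. Suppose that every non-empty finite intersection of members of $\ca U$ has a locally Lipschitz contraction. Then $M$ is locally Lipschitz homotopy equivalent to the nerve of $\ca U$. If $M$ is compact, it is Lipschitz homotopy equivalent to the nerve.
\end{thm}

The statement in \cite{MY} is the case where $M$ is $\sigma$-compact and $\ca U$ is good.

\begin{thm}[{\cite[Theorem 1.2]{MY}}]\label{thm:conv}
There are $\e_0>0$ and a function $\tau$, depending only on $n,D,v_0$, with the following property. For every $\e$-approximation $\theta:M\to M'$ between members of $\ca A(n,D,v_0)$ with $\e\le\e_0$, there is a Lipschitz homotopy equivalence $f:M\to M'$ such that
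\[
|f(x),\theta(x)|<\tau(\e)\qquad(x\in M).
\]
In particular, $M$ and $M'$ are Lipschitz homotopy equivalent whenever $d_{GH}(M,M')<\e_0$.
\end{thm}

\begin{cor}[{\cite[Corollary 1.3]{MY}}]\label{cor:finite}
Only finitely many Lipschitz homotopy types occur in $\ca A(n,D,v_0)$.
\end{cor}

The same construction gives a relative version. It includes the gluing with an almost isometry carried out in \cite[Section 6]{MY} (see Remark \ref{rem:isom}).

\begin{thm}\label{thm:gluing}
If the map $\theta$ in Theorem \ref{thm:conv} is Lipschitz on a neighborhood of a closed set $E\subset M$, then $f$ can be chosen to coincide with $\theta$ on $E$.
\end{thm}

The proof of the nerve theorem in \cite{MY} adapts the homotopy colimit argument of topology (see \cite{Seg}, \cite[Section 4.G]{Hat}). A mapping cylinder is metrized by means of Euclidean cones and then retracted simplex by simplex, and most of the work lies in the Lipschitz estimates near the vertices of the cones. Theorem \ref{thm:conv} is then deduced from the existence and stability of good coverings proved in \cite{MY:good}. Fujioka, Mitsuishi and Yamaguchi \cite{FMY} later gave two proofs of a quantitative form of Theorem \ref{thm:conv}. The first refines the argument of \cite{MY}. The second follows Petersen \cite{Peter}, and uses a modification of the first to dominate the space by a polyhedron. Theorem \ref{thm:conv} also follows from the bi-Lipschitz stability theorem in the recent preprint of Lebedeva \cite{Leb}, which rests on a local product theorem and on deformations of bi-Lipschitz homeomorphisms. We do not reprove these stronger results.

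Our proof of Theorem \ref{thm:nerve} uses no mapping cylinder, no cone and no induction on skeleta. A point of the nerve determines a nested family of intersections. We apply their contractions one after another, from the smallest set to the largest, for times chosen so that at least one contraction runs to its end. The outcome is then independent of the starting point, and this defines the homotopy inverse. Scaling all the times down to zero gives the homotopy. Both maps are locally Lipschitz simply because they are locally finite compositions of such maps. For Theorem \ref{thm:conv} we use no result of \cite{MY}, \cite{MY:good} or \cite{FMY}. The geometric input consists of two classical facts on concave functions, Theorems \ref{thm:flow} and \ref{thm:concave}. After a change of time, a single gradient flow is already a Lipschitz contraction, so the second flow used in \cite[Section 3]{FMY} to crush a small ball is not needed.

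Several ingredients are borrowed. Building an inverse map over the barycentric subdivision of the nerve goes back to Weil \cite{Weil}, who proceeds by induction. The functions $g_\sigma$ in Section \ref{sec:nerve} are a standard device from the theory of numerable bundles (see \cite{Hus}). Compositions of deformations with variable times are familiar, for instance as the gradient deformations of \cite[Section 2]{Pet}, and an exponential change of time underlies the gradient exponential map \cite[Section 3]{Pet}. The plan of covering nearby Alexandrov spaces by superlevel sets of concave functions and comparing the nerves is that of \cite{MY:good} and \cite{MY} (cf.\ \cite{KLP}). What we add is the formula \eqref{eq:R}, of which we know no earlier use, and the shortcuts in Sections \ref{sec:conv} and \ref{sec:gluing}.

\vspace{1em}\noindent
{\bf Organization}.
Section \ref{sec:prelim} fixes the terminology and states the quoted facts. Section \ref{sec:nerve} contains the whole proof of Theorem \ref{thm:nerve}, for compact and noncompact spaces at once, and uses no quoted result. Theorem \ref{thm:conv} and Corollary \ref{cor:finite} are proved in Section \ref{sec:conv}, and Theorem \ref{thm:gluing} in Section \ref{sec:gluing}.

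\section{Preliminaries}\label{sec:prelim}

We write $|x,y|$ for the distance, and $B(p,r)$ and $\bar B(p,r)$ for open and closed balls.

\subsection{Locally Lipschitz homotopies}
A homotopy $X\times[0,1]\to Y$ is {\it (locally) Lipschitz} if it is so for the product metric. A (locally) Lipschitz map $f:X\to Y$ is a {\it (locally) Lipschitz homotopy equivalence} if, for some (locally) Lipschitz map $g:Y\to X$, both $g\circ f$ and $f\circ g$ are joined to the identities by such homotopies.

Compositions of locally Lipschitz maps and concatenations of locally Lipschitz homotopies are locally Lipschitz. A locally Lipschitz map on a compact metric space is Lipschitz.

\subsection{Gromov-Hausdorff convergence}
An {\it $\e$-approximation} is a map, not necessarily continuous, that changes each distance by less than $\e$ and whose image meets every open $\e$-ball. The distance $d_{GH}(X,Y)$ is the infimum of those $\e$ for which $\e$-approximations exist in both directions. The space $\ca A(n,D,v_0)$ is compact in the resulting topology \cite{BGP}.

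A convergence $X_i\to X$ is always understood with fixed $\e_i$-approximations $\pi_i:X_i\to X$, where $\e_i\to0$. For $x_i\in X_i$, we write $x_i\to x$ if $\pi_i(x_i)\to x$. For functions, $u_i\to u$ means that $u_i(x_i)\to u(x)$ whenever points $x_i$ in the domains of $u_i$ converge to $x$ along a subsequence. If the functions are defined everywhere, $X$ is compact and $u$ is continuous, this is equivalent to $\sup|u_i-u\circ\pi_i|\to0$.

\subsection{Alexandrov spaces and concave functions}
Our general references are \cite{BGP} and \cite{AKP}. A subset is {\it convex} if it contains all minimal geodesics between its points. A function $h$ is {\it $(-1)$-concave} if $h(\gamma(t))+t^2/2$ is concave for every unit speed minimal geodesic $\gamma$ in its domain.

The first fact we need collects the basic properties of the gradient flow of Perelman and Petrunin.

\begin{thm}[{\cite[Sections 2.1 and 2.2]{Pet}, \cite{AKP}}]\label{thm:flow}
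Let $h$ be an $L$-Lipschitz $(-1)$-concave function on a convex open subset $U$ of an Alexandrov space. Suppose that $\{y\in U\mid h(y)\ge h(x)\}$ is compact for every $x\in U$. Then the gradient flow $\Phi_t:U\to U$ of $h$ is defined for all $t\ge0$ and fixes the maximum point of $h$. It satisfies $\Phi_0=1_U$, $\Phi_{t+s}=\Phi_t\circ\Phi_s$, and
\[
|\Phi_t(x),x|\le Lt,\qquad |\Phi_t(x),\Phi_t(y)|\le e^{-t}|x,y|.
\]
\end{thm}

The second is Perelman's construction of concave functions, with the strict maximum arranged by Kapovitch. For the formulation below, see also the introduction of \cite{Nep}.

\begin{thm}[{\cite[3.6]{Per}, \cite[Lemma 4.2]{Kap:reg}}]\label{thm:concave}
Let $X_i\to X$ in $\ca A(n,D,v_0)$, and let $p_i\to p\in X$. Then there are $r>0$, a continuous function $u$ on $\bar B(p,r)$ attaining its maximum only at $p$, and, for large $i$, Lipschitz $(-1)$-concave functions $u_i$ on $\bar B(p_i,r)$ such that $u_i\to u$.
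\end{thm}

\section{Proof of Theorem \ref{thm:nerve}}\label{sec:nerve}

\subsection*{Setting and strategy}
Let $\ca U=\{U_j\}_{j\in J}$, with empty members discarded. The nerve $\ca N$ consists of the finite non-empty sets $\sigma\subset J$ for which $U_\sigma:=\bigcap_{j\in\sigma}U_j$ is non-empty. For $a=(a_j)_{j\in J}$, put $\supp a=\{j\mid a_j\ne0\}$. As in \cite{MY}, the nerve is realized as the metric space
\[
K=\Big\{a\in[0,1]^J\ \Big|\ \supp a\in\ca N,\ \sum_j a_j=1\Big\},\qquad |a,b|=\max_j|a_j-b_j|.
\]
Put $f_j(x)=\min\{1,|x,M\setminus U_j|\}$, with $f_j=1$ if $U_j=M$, and define
\[
\Theta:M\to K,\qquad \Theta(x)_j=\frac{f_j(x)}{\sum_i f_i(x)}.
\]
Then $\supp\Theta(x)=\{j\mid x\in U_j\}$, and $\Theta$ is locally Lipschitz because $\ca U$ is locally finite.

For each $\sigma\in\ca N$, choose a locally Lipschitz contraction $(x,t)\mapsto c_\sigma^t(x)$ of $U_\sigma$. Thus $c_\sigma^0$ is the identity and $c_\sigma^1$ is constant. No compatibility among these contractions is required. In Step 1 we choose the time for which each of them is run, in Step 2 we compose them, and in Step 3 we check that the result is a homotopy inverse of $\Theta$.

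\subsection*{Step 1}
For $\sigma\in\ca N$ and $a\in K$, set
\[
g_\sigma(a)=\min_{j\in\sigma}a_j-\max_{j\notin\sigma}a_j,\qquad
F(a)=\{\sigma\in\ca N\mid g_\sigma(a)>0\},
\]
where a maximum over the empty set is $0$. The members of $F(a)$ are exactly the non-empty sets of the form $\{j\mid a_j\ge t\}$ with $t>0$. Hence $F(a)$ is a finite chain under inclusion, and its largest member is $\supp a$. Define
\[
G(a)=\max_{\sigma\in\ca N}g_\sigma(a)>0,\qquad
\lambda_\sigma(a)=\max\Big\{0,\ \frac{2g_\sigma(a)}{G(a)}-1\Big\}\in[0,1].
\]
All the $g_\sigma$ are $2$-Lipschitz. So $G$ is $2$-Lipschitz, and each $\lambda_\sigma$ is locally Lipschitz.

\begin{lem}\label{lem:times}
\mbox{}
\begin{enumerate}
\item For every $a\in K$, some $\sigma\in F(a)$ satisfies $\lambda_\sigma(a)=1$.
\item Every $b\in K$ has a neighborhood $W$ such that, for $a\in W$, we have $F(b)\subset F(a)$, and $\lambda_\sigma(a)=0$ for all $\sigma\notin F(b)$.
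\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\sigma$ with $g_\sigma(a)=G(a)$. In (2), the inclusion holds near $b$ because $F(b)$ is finite and each $g_\sigma$ is continuous. If $\sigma\notin F(b)$ and $|a,b|<G(b)/6$, then
\[
2g_\sigma(a)\le4|a,b|<G(b)-2|a,b|\le G(a),
\]
and therefore $\lambda_\sigma(a)=0$.
\end{proof}

\subsection*{Step 2}
Let $\ca D=\{(a,x)\in K\times M\mid x\in U_{\supp a}\}$. Given $(a,x)\in\ca D$, list $F(a)$ as $\sigma_1\subsetneq\dots\subsetneq\sigma_m$, so that
\[
U_{\sigma_1}\supset\dots\supset U_{\sigma_m}\ni x.
\]
We can therefore define $R:\ca D\times[0,1]\to M$ by
\begin{equation}\label{eq:R}
R(a,x,t)=c_{\sigma_1}^{\,t\lambda_{\sigma_1}(a)}\circ c_{\sigma_2}^{\,t\lambda_{\sigma_2}(a)}\circ\dots\circ c_{\sigma_m}^{\,t\lambda_{\sigma_m}(a)}(x).
\end{equation}

\begin{lem}\label{lem:R}
The map $R$ is locally Lipschitz and satisfies the following:
\begin{enumerate}
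\item $R(a,x,0)=x$;
\item $R(a,x,t)\in U_j$ for some $j\in\supp a$;
\item $R(a,x,1)=\zeta(a)$ for a locally Lipschitz map $\zeta:K\to M$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is clear, and (2) holds for every $j\in\sigma_1$. When $t=1$, one of the factors in \eqref{eq:R} is a constant map by Lemma \ref{lem:times}(1). So $R(a,x,1)$ does not depend on the point $x$ of the non-empty set $U_{\supp a}$. This defines $\zeta(a)$.

Now fix $b\in K$, and take $W$ as in Lemma \ref{lem:times}(2). Let $P(a,x,t)$ be the right hand side of \eqref{eq:R} formed with the fixed chain $F(b)$ in place of $F(a)$, the times still being $t\lambda_\sigma(a)$. As a fixed finite composition of locally Lipschitz maps,
\[
P:W\times U_{\supp b}\times[0,1]\to M
\]
is locally Lipschitz. For $a\in W$ we have $U_{\supp a}\subset U_{\supp b}$, and the factors of \eqref{eq:R} indexed by $F(a)\setminus F(b)$ are identity maps. Hence $R(a,x,t)=P(a,x,t)$ whenever $(a,x)\in\ca D$ and $a\in W$. Thus $R$ is locally Lipschitz.

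Finally, for $a\in W$, a simplex $\sigma$ with $\lambda_\sigma(a)=1$ must belong to $F(b)$. So $P(a,\cdot,1)$ is constant on all of $U_{\supp b}$. Fixing one point $x_0\in U_{\supp b}$, we get $\zeta=P(\cdot,x_0,1)$ on $W$. Thus $\zeta$ is locally Lipschitz.
\end{proof}

\subsection*{Step 3}
We have $(\Theta(x),x)\in\ca D$ for every $x\in M$. By Lemma \ref{lem:R},
\[
(x,t)\mapsto R(\Theta(x),x,t)
\]
is a locally Lipschitz homotopy from $1_M$ to $\zeta\circ\Theta$.

Next put $\gamma=\Theta\circ\zeta$. By Lemma \ref{lem:R}(2), the supports of $a$ and $\gamma(a)$ always meet. So we can define $\beta:K\to K$ by
\[
\beta(a)_j=\frac{a_j\,\gamma(a)_j}{\sum_i a_i\,\gamma(a)_i}.
\]
Since $\zeta$ is continuous and $\ca U$ is locally finite, all but finitely many coordinates of $\gamma$ vanish identically near any given point. Hence $\beta$ is locally Lipschitz. The support of $\beta(a)$ is $\supp a\cap\supp\gamma(a)$, so the segments from $a$ to $\beta(a)$ and from $\beta(a)$ to $\gamma(a)$ lie in $K$. Running linearly along these two segments gives a locally Lipschitz homotopy from $1_K$ to $\Theta\circ\zeta$.

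If $M$ is compact, then $J$ is finite and $K$ is compact, so $\Theta$, $\zeta$ and the two homotopies are Lipschitz. Theorem \ref{thm:nerve} is proved. \qed

\section{Proofs of Theorem \ref{thm:conv} and Corollary \ref{cor:finite}}\label{sec:conv}

We construct good coverings of two nearby Alexandrov spaces with a common nerve.

\begin{defn}
A {\it cap} on a compact Alexandrov space $M$ is a Lipschitz function $h:M\to[0,\infty)$ such that $\{h>0\}$ is convex and $h$ is $(-1)$-concave on it.
\end{defn}

If $h$ and $h'$ are caps and $\eta>0$, then $\min\{h,h'\}$ and $\max\{h-\eta,0\}$ are caps.

\begin{lem}\label{lem:contract}
If $h$ is a cap and $U=\{h>0\}$ is non-empty, then $U$ has a Lipschitz contraction that keeps the final point fixed.
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant of $h$, and $p$ its maximum point. Theorem \ref{thm:flow} applies to $h|_U$ and gives
\[
|\Phi_{t+s}(x),\Phi_t(x)|\le e^{-t}|\Phi_s(x),x|\le Le^{-t}s.
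\]
Summing over finer and finer subdivisions of a time interval, we obtain
\[
|\Phi_t(x),\Phi_{t'}(x)|\le L|e^{-t}-e^{-t'}|.
\]
Define $c(x,1-e^{-t})=\Phi_t(x)$ for $t\ge0$, and $c(x,1)=p$. Then
\[
|c(x,s),c(y,s')|\le|x,y|+L|s-s'|
\]
for $s,s'\in[0,1)$. The inequality extends to $s,s'\in[0,1]$, since $|\Phi_t(x),p|\le e^{-t}|x,p|\to0$ as $t\to\infty$. Finally, $c(x,0)=x$ and $c(p,s)=p$.
\end{proof}

\begin{lem}\label{lem:caps}
Let $X_i\to X$ in $\ca A(n,D,v_0)$, $p\in X$ and $\rho>0$. Then there are a continuous function $h:X\to[0,\infty)$ with $p\in\{h>0\}\subset B(p,\rho)$ and, for large $i$, caps on $X_i$ converging to $h$.
\end{lem}

\begin{proof}
Take $p_i\to p$, and $r,u,u_i$ as in Theorem \ref{thm:concave}. We may assume $\rho<r/2$. After subtracting one constant from all these functions, we have $u(p)>0$, and $u<0$ on $\bar B(p,r)\setminus B(p,\rho)$. Then $u_i<0$ on $\bar B(p_i,r)\setminus B(p_i,\rho)$ for large $i$. A minimal geodesic between two points of $\{u_i>0\}$ stays in $B(p_i,2\rho)$, so $u_i$ is concave and hence positive along it. Therefore the functions $\max\{u_i,0\}$, extended by zero, are caps. They converge to $h=\max\{u,0\}$, extended by zero.
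\end{proof}

\begin{prop}\label{prop:covers}
For every $\mu>0$ there is $\e>0$ with the following property. For every $\e$-approximation $\theta:M\to M'$ between members of $\ca A(n,D,v_0)$, there are finite good coverings $\{U_j\}_{j\in J}$ of $M$ and $\{U_j'\}_{j\in J}$ of $M'$ which have the same nerve and satisfy
\[
\theta(U_j)\subset U_j',\qquad \diam U_j'<\mu\qquad(j\in J).
\]
\end{prop}

\begin{proof}
Suppose that the conclusion fails for $\e_i$-approximations $\theta_i:M_i\to M_i'$ with $\e_i\to0$. Along a subsequence, $M_i'$ converges to some $X\in\ca A(n,D,v_0)$ through approximations $\pi_i':M_i'\to X$. Then $M_i\to X$ through $\pi_i=\pi_i'\circ\theta_i$.

Apply Lemma \ref{lem:caps} with $\rho=\mu/3$ to the sequence $M_1,M_1',M_2,M_2',\dots$ at each point of $X$. By compactness, finitely many of the resulting functions $h_j$ $(j\in J)$ satisfy $\max_jh_j>0$ on $X$. For non-empty $\sigma\subset J$, put $h_\sigma=\min_{j\in\sigma}h_j$. Choose $\eta>0$ so small that
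\begin{itemize}
\item the sets $\{h_j>3\eta\}$ cover $X$;
\item for each $\sigma$, either $h_\sigma\equiv0$ or $\{h_\sigma>3\eta\}\ne\emptyset$.
\end{itemize}

Fix a large $i$ and omit it from the notation. The images of $\pi$ and $\pi'$ then meet each of the non-empty open sets $\{h_\sigma>3\eta\}$. Moreover, there are caps $k_j$ on $M$ and $k_j'$ on $M'$ with
\[
|k_j-h_j\circ\pi|<\eta/2,\qquad |k_j'-h_j\circ\pi'|<\eta/2.
\]
Put $U_j=\{k_j>2\eta\}$ and $U_j'=\{k_j'>\eta\}$. We have
\begin{gather*}
\{h_j\circ\pi>3\eta\}\subset U_j\subset\{h_j\circ\pi>3\eta/2\},\\
\{h_j\circ\pi'>3\eta/2\}\subset U_j'\subset\{h_j\circ\pi'>0\}.
\end{gather*}
These inclusions show that both families are coverings, and that each of $U_\sigma$ and $U_\sigma'$ is non-empty exactly when $h_\sigma\not\equiv0$. Since $\pi=\pi'\circ\theta$, they also give $\theta(U_j)\subset U_j'$. The set $\pi'(U_j')$ lies in a ball of radius $\mu/3$, so $\diam U_j'<\mu$ when $i$ is large. Finally, each $U_\sigma$ and each $U_\sigma'$ is the set where some cap is positive, so both coverings are good by Lemma \ref{lem:contract}. This contradicts the choice of $\theta_i$.
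\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $\e_0$ correspond to $\mu=1$ in Proposition \ref{prop:covers}. For $\e\le\e_0$, consider the infimum of those $\mu$ for which $\e$ has the property stated there. It is a bounded monotone function of $\e$ tending to $0$ with $\e$, so it is smaller than some $\tau(\e)$.

Given $\theta$, take the coverings of Proposition \ref{prop:covers} with $\mu=\tau(\e)$, and let $K$ be the realization of their common nerve. Section \ref{sec:nerve} provides Lipschitz homotopy equivalences $\Theta:M\to K$ and $\zeta':K\to M'$. Put $f=\zeta'\circ\Theta$. For $x\in M$, Lemma \ref{lem:R}(2) gives an index $j$ with $x\in U_j$ and $f(x)\in U_j'$. Since $\theta(x)\in U_j'$ as well, we get $|f(x),\theta(x)|<\tau(\e)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
By Theorem \ref{thm:conv}, the Lipschitz homotopy types partition the compact space $\ca A(n,D,v_0)$ into open sets.
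\end{proof}

\section{Gluing with a prescribed Lipschitz map}\label{sec:gluing}

The formula \eqref{eq:R} also interpolates between $\theta$ and $\zeta'\circ\Theta$.

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Keep the notation of the proof of Theorem \ref{thm:conv}, and let $R'$ be the map \eqref{eq:R} for the covering of $M'$. Let $V\supset E$ be an open set on which $\theta$ is Lipschitz. Choose a Lipschitz function $\chi:M\to[0,1]$ that vanishes on $E$ and equals $1$ on an open set $O\supset M\setminus V$. Since $\theta(U_j)\subset U_j'$ for all $j$, we can define
\[
f_t(x)=R'\big(\Theta(x),\,\theta(x),\,(1-t)\chi(x)+t\big).
\]
On $V\times[0,1]$ this is a composition of locally Lipschitz maps, and on $O\times[0,1]$ it equals $\zeta'(\Theta(x))$. It is therefore a Lipschitz homotopy from $f_0$ to $f_1=\zeta'\circ\Theta$, and so $f_0$ is a Lipschitz homotopy equivalence. By Lemma \ref{lem:R}, we have $f_0=\theta$ on $E$, and for each $x\in M$ the points $f_0(x)$ and $\theta(x)$ lie in a common $U_j'$. Thus $f=f_0$ is the required map.
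\end{proof}

\begin{rem}\label{rem:isom}
In \cite[Theorem 1.4]{MY}, the space $M$ is fixed and $E$ is a closed domain consisting of $(n,\delta)$-strained points, with $\delta$ small. If $\e$ is small enough, then $M$ and $M'$ lie in a fixed $\ca A(n,D,v_0)$ by the continuity of volume \cite[10.8]{BGP}. Moreover, \cite{BGP} and \cite{Ya} provide a $(1+\tau(\delta))$-bi-Lipschitz embedding $g$ of a neighborhood of $E$ into $M'$ which is $\tau(\e)$-close to $\theta$. Replacing $\theta$ by $g$ on that neighborhood gives a $\tau(\e)$-approximation. Theorem \ref{thm:gluing} then yields a Lipschitz homotopy equivalence that equals $g$ on $E$ and is $\tau(\e)$-close to $\theta$. This is the extension obtained in \cite[Section 6]{MY} by a center of mass construction.
\end{rem}

\section{Further problems}

The contractions of Lemma \ref{lem:contract} are $1$-Lipschitz in the space variable, so their constants do not multiply up in \eqref{eq:R}. It would be interesting to know whether this leads to explicit values for the uniform constants of \cite{FMY}.

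\end{document}
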